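\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\any}{{\star}}

\title{Block factor relations for finitely dependent colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Holroyd and Liggett constructed a stationary $1$-dependent $4$-coloring $X$ and a stationary $2$-dependent $3$-coloring $Y$ of the integers. They asked whether the two can be coupled naturally, and whether either is a block factor of the other. We answer both questions. We show that $X$ is obtained from $Y$ and fair coin tosses by a nearest-neighbor rule, and that this rule is a bijection between all stationary $2$-dependent $3$-colorings and all stationary $1$-dependent $4$-colorings. It follows that the joint process of any two colors of $X$ is a block factor of an i.i.d.\ process, which answers a question of Holroyd, Hutchcroft and Levy.

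On the other hand, neither of $X$ and $Y$ is a block factor of the other. In fact, no $2$-dependent $3$-coloring is a block factor of $X$, even when finitely many coin tosses per site are allowed. The proof compares growth rates of cluster numbers. Finally, we characterize $X$ and $Y$ by a growth condition, and we construct a stationary $2$-dependent hard-core process of density $1/\sqrt8>1/3$.
\end{abstract}

\section{Introduction and summary of results}

A random proper coloring of the integers cannot be produced by applying a fixed rule of bounded range to i.i.d.\ random variables. Nevertheless, Holroyd and Liggett~\cite{HL} found two stationary proper colorings whose restrictions to distant sets are exactly independent. Their construction has since been extended to more colors~\cite{HLsym,HHLmallows} and to cycles~\cite{HHL}. Whether one such coloring can be converted into another by a local rule is a basic question, and it also arises in quantum distributed computing~\cite[Problem~4]{FLS}. Here we study it for the two original colorings.

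Our approach comes from the work of Dwyer and Elizalde~\cite{DE} on consecutive patterns in permutations, which builds on the cluster method of Goulden and Jackson~\cite{GJ} and was continued by Lee and Sah~\cite{LS}. It has two steps. First, independence of separated blocks and inclusion-exclusion reduce a whole distribution to a small family of cluster numbers~\cite[Prop.~5.1]{DE}. Second, these numbers are estimated by adding and removing order relations, and their growth rate is used to rule out an equivalence~\cite[Lem.~4.2]{DE}.

\medskip

A process $Z=(Z_i)_{i\in\ZZ}$ is \emph{$k$-dependent} if $(Z_i)_{i\le j}$ and $(Z_i)_{i>j+k}$ are independent for every $j$. It is a \emph{$q$-coloring} if it takes values in $\{1,\dots,q\}$ and almost surely $Z_i\ne Z_{i+1}$ for all $i$. All our processes are stationary, and we identify processes that have the same law. For a word $w=w_1\dots w_n$, let $P_Z(w)=\Pr(Z_1\dots Z_n=w)$.

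A word is \emph{proper} if adjacent letters differ, and \emph{alternating} if it is proper and uses at most two colors. Suppose that the letters of $w$ arrive in their positions one at a time. The order of arrival is \emph{proper} if the letters present at each time form a proper word. Let $V(w)$ be the probability that a uniformly random order is proper. Holroyd and Liggett~\cite{HL} proved that
\begin{equation}\label{eq:HL}
P_X(w)=\frac{V(w)}{2^n(n+1)}\qquad\text{and}\qquad P_Y(w)=\frac{2V(w)}{(n+1)(n+2)}
\end{equation}
define a $1$-dependent $4$-coloring $X$ and a $2$-dependent $3$-coloring $Y$.

\begin{defn}
A process $Z$ is an \emph{$r$-block factor} of a process $W$ if it has the law of $\big(f(W_{i+1},\dots,W_{i+r})\big)_{i\in\ZZ}$ for some measurable function $f$. It is a \emph{block factor} of $W$ if this holds for some $r$.
\end{defn}

By Equation~\eqref{eq:HL}, conditioning $X$ to avoid color $4$ on an interval gives $Y$. Holroyd and Liggett asked for a more direct relationship.

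\begin{question}[{\cite[Sec.~1 and Problem~(iv)]{HL}}]\label{q:HL}
Can $X$ and $Y$ be coupled naturally, without conditioning? Is either of them a block factor of the other?
\end{question}

They observed that $X$ has a $3$-block factor that is a $3$-dependent $3$-coloring, and that no $2$-block factor of $X$ is a $3$-coloring. They also showed~\cite[Thm.~4]{HL} that the union of two color classes of $X$ is distributed as the descent set of an i.i.d.\ uniform sequence, and that a color class of $Y$ is distributed as its peak set. This led Holroyd, Hutchcroft and Levy to the next question, for which they ruled out $2$-block factors.

\begin{question}[{\cite[Problem~(ii)]{HHL}}]\label{q:HHL}
Is the process obtained from $X$ by identifying colors $3$ and $4$ a block factor of an i.i.d.\ process?
\end{question}

To state our first result, identify the four colors with the elements of the group $(\ZZ/2\ZZ)^2$, with color $4$ as zero. Given a $3$-coloring $Z$ and independent fair bits $\varepsilon_i\in\{0,1\}$, define $\Phi(Z)$ to be the process
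\begin{equation}\label{eq:rule}
W_i=\varepsilon_iZ_{i-1}+(1-\varepsilon_{i-1})Z_i .
\end{equation}

\begin{thm}\label{thm:bij}
The map $\Phi$ is a bijection from stationary $2$-dependent $3$-colorings to stationary $1$-dependent $4$-colorings, and $\Phi(Y)=X$.
\end{thm}

This provides the coupling sought in Question~\ref{q:HL}, and it also answers Question~\ref{q:HHL}.

\begin{cor}\label{cor:iota}
The process obtained from $X$ by identifying colors $3$ and $4$ is a $4$-block factor of an i.i.d.\ process.
\end{cor}

Section~\ref{sec:cluster} introduces cluster numbers for colorings, and the above two results are proved in Section~\ref{sec:bij}.

Holroyd and Liggett also asked whether $X$ and $Y$ are the only colorings with their parameters~\cite[Problem~(i)]{HL}, and they suggested that properties such as those involving descents and peaks might characterize them. By Theorem~\ref{thm:bij}, the two uniqueness questions are equivalent. We do not decide them here, but in Section~\ref{sec:rigid} we prove uniqueness under a growth condition. Say that a coloring has \emph{rare alternations} if, for some $C$, every alternating word of length $n\ge1$ has probability at most $C^n/n!$. Such a word has $2^{n-1}$ proper orders, so $X$ and $Y$ have rare alternations.

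\begin{thm}\label{thm:rigid}
The only stationary $1$-dependent $4$-coloring with rare alternations is $X$. The only stationary $2$-dependent $3$-coloring with rare alternations is $Y$.
\end{thm}

In particular, among colorings with the same parameters, $X$ is characterized by the descent property for all pairs of colors, and $Y$ by the peak property for all colors.

In Section~\ref{sec:growth} we show that the passage from $Y$ to $X$ cannot be reversed by a rule of the same kind, whatever its range.

\begin{thm}\label{thm:nofactor}
Let $\eta$ be a finite-valued i.i.d.\ process independent of $X$. Then no block factor of $(X,\eta)$ is a $2$-dependent $3$-coloring.
\end{thm}

Together with a comparison of entropies, this completes the answer to Question~\ref{q:HL}.

\begin{cor}\label{cor:neither}
Neither of $X$ and $Y$ is a block factor of the other.
\end{cor}

Section~\ref{sec:hardcore} concerns a single color class. A \emph{hard-core process} is a $\{0,1\}$-valued process with no two adjacent ones. Let $p_k$ be the largest density of ones in a stationary $k$-dependent hard-core process. It is known that $p_1=1/4$, and peak sets give $p_2\ge1/3$. Problem~(iii) in~\cite{HL} asks for the value of $p_k$, and in particular whether $p_2=1/3$. We show that it is larger, although we do not find its exact value.

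\begin{thm}\label{thm:hardcore}
We have $0.353<1/\sqrt8\le p_2\le(3-\sqrt5)/2<0.382$.
\end{thm}

\section{Cluster numbers of colorings}\label{sec:cluster}

We regard words as monomials in noncommuting variables $x_1,\dots,x_q$, and we extend $P=P_Z$ linearly to polynomials, and coefficientwise to power series. Let $\any=x_1+\dots+x_q$. If $Z$ is a stationary $k$-dependent coloring, then $P$ takes the value $1$ on the empty word, and
\begin{equation}\label{eq:axioms}
P(ux_a^2v)=0,\qquad P(\any u)=P(u\any)=P(u),\qquad P(u\any^kv)=P(u)P(v)
\end{equation}
for all $u,v$. Conversely, by Kolmogorov's extension theorem, every functional that has these properties and is nonnegative on words comes from such a coloring. From now on we impose the relations $x_a^2=0$.

\subsection{Four colors}

Let $P$ be the law of a stationary $1$-dependent $4$-coloring. By~\cite[Thm.~4]{HL}, every such law has $P(x_a)=1/4$ for all $a$. Let $e_a=1-2x_a$. For a word $w$ of length $n$ in the colors $1,2,3$, define
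$$P^*(w)=2^{n+1}P(we_4).$$
These will serve as the cluster numbers of $P$.

\begin{lem}\label{lem:star}
If the word $w$ does not contain the color $a$, then $P(e_awe_a)=0$. Moreover, $P^*$ is the law of a stationary $2$-dependent $3$-coloring.
\end{lem}

\begin{proof}
Write $e=e_a$ and $\sigma=\any-x_a$. Equation~\eqref{eq:axioms} and $P(e)=1/2$ give, for all polynomials $u,v$,
\begin{equation}\label{eq:sigma}
\begin{gathered}
2P(u\sigma)=P(u)+P(ue),\qquad 2P(u\sigma e)=P(ue),\\
2P(u\sigma^2v)=P(ue)P(v)+P(u)P(ev),
\end{gathered}
\end{equation}
together with the mirror images of these identities. The first two imply $2^nP(u\sigma^n)=P(u)+nP(ue)$. Hence, for every word $w$,
$$P(we)=\lim_{n\to\infty}\frac{2^n}{n}P(w\sigma^n)\ge0,\qquad P(ewe)=\lim_{n\to\infty}\frac{4^n}{n^2}P(\sigma^nw\sigma^n)\ge0.$$
The sum of $P(ewe)$ over the words of length $n$ not containing $a$ is $P(e\sigma^ne)=2^{-n}P(1-4x_a)=0$, so each term is zero.

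Now take $a=4$, and let $u,v$ be words in the colors $1,2,3$. Since $P(eve)=0$, the identities~\eqref{eq:sigma} give $P^*(v\sigma)=P^*(\sigma v)=P^*(v)$ and $P^*(u\sigma^2v)=P^*(u)P^*(v)$. Also, $P^*$ is nonnegative on words and equals $1$ on the empty word.
\end{proof}

\begin{lem}\label{lem:alt}
For any two colors and any $n\ge1$, the two alternating words of length $n$ in these colors have the same probability.
\end{lem}

\begin{proof}
We may assume that the colors are $1$ and $2$. Let $A_{ab}$ be the sum of $P(w)z^{|w|+1}$ over the alternating words in these colors that begin with $a$ and end with $b$. Let $N=x_2(1-z^2x_1x_2)^{-1}$, so that
$$A_{22}=z^2P(N),\quad A_{12}=z^3P(x_1N),\quad A_{21}=z^3P(Nx_1),\quad A_{11}=\tfrac{z^2}4+z^4P(x_1Nx_1).$$
The series
$$x_2\big(1+z^2(\any-x_1)x_2\big)^{-1}=N-z^2N\any N+z^4N\any N\any N-\cdots$$
does not involve the color $1$. By Lemma~\ref{lem:star} and $1$-dependence,
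$$P(e_1Ne_1)\big(1+z^2P(N)\big)=z^2P(e_1N)P(Ne_1).$$
Expanding $e_1$, this becomes
$$A_{11}(1+A_{22})=(z/2+A_{12})(z/2+A_{21}).$$
Exchanging the two colors shows that $A_{11}=A_{22}$, which is the claim for odd $n$.

Let $G_{12}(z)=1+zP\big((1-z(x_1+x_2))^{-1}\big)$. Its even part is $1+2A_{11}$ and its odd part is $z+A_{12}+A_{21}$, so
$$G_{12}(z)G_{12}(-z)=1-\Delta_{12}^2,\qquad\text{where }\Delta_{12}=A_{12}-A_{21}.$$
Define $G_{34}$ and $\Delta_{34}$ in the same way. Expanding $x_3+x_4=\any-(x_1+x_2)$ and factoring at each $\any$ gives $G_{34}(z)=1/G_{12}(-z)$, which is the basic identity of the cluster method. Therefore $(1-\Delta_{12}^2)(1-\Delta_{34}^2)=1$, that is, $\Delta_{12}^2+\Delta_{34}^2=\Delta_{12}^2\Delta_{34}^2$. Both series have real coefficients and no constant term. Comparing terms of lowest degree shows that both vanish.
\end{proof}

Let $\theta_d=x_d+x_4$ for $d=1,2,3$. Modulo the ideal generated by $\any$, we have
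\begin{equation}\label{eq:theta}
\begin{aligned}
2x_4&\equiv\theta_1+\theta_2+\theta_3,&\qquad 2x_1&\equiv\theta_1-\theta_2-\theta_3,\\
2x_2&\equiv-\theta_1+\theta_2-\theta_3,& 2x_3&\equiv-\theta_1-\theta_2+\theta_3 .
\end{aligned}
\end{equation}
These four expressions have square zero, and it follows that
\begin{equation}\label{eq:anti4}
\theta_d\theta_{d'}\equiv-\theta_{d'}\theta_d\quad(d\ne d'),\qquad \theta_1^2+\theta_2^2+\theta_3^2\equiv0.
\end{equation}

\begin{prop}\label{prop:det4}
The law $P$ is determined by $P^*$.
\end{prop}

\begin{proof}
Suppose that two laws have the same $P^*$ and agree on words shorter than $n$. Let $\delta$ be their difference on homogeneous polynomials of degree $n$. We show that $\delta=0$, which is known for $n=1$, so let $n\ge2$. By $1$-dependence, $\delta$ vanishes on the ideal generated by $\any$. Thus it is enough to consider the monomials $\theta_1^i\theta_2^j\theta_3^l$.

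Lemma~\ref{lem:star} gives $\delta(x_awx_a)=0$ when $w$ does not contain $a$, and the hypothesis gives $\delta(wx_4)=0$ when $w$ does not contain $4$. Any one variable can be eliminated modulo $\any$, so both statements hold for all $w$. By~\eqref{eq:theta}, a signed sum of the four equations $\delta(x_awx_a)=0$ yields
$$\delta(\theta_1w\theta_2+\theta_2w\theta_1)=0.$$
For $w=\theta_1^i\theta_2^j\theta_3^l$ with $i+j$ odd, this says that $\delta(\theta_1^{i+1}\theta_2^{j+1}\theta_3^l)=0$. The same holds for the other pairs of indices. Hence $\delta$ vanishes on every monomial having two positive exponents of different parity.

Up to permuting the indices, the remaining monomials whose three exponents are not all of the same parity are $\theta_1^n$ with $n$ odd, and $\theta_1^i\theta_2^j$ with $i,j$ odd. The second relation in~\eqref{eq:anti4} reduces the former to monomials already treated, and the latter to these and $\pm\theta_1^{n-1}\theta_2$. Lemma~\ref{lem:alt} for the pairs $\{1,4\}$ and $\{2,3\}$ gives $\delta(\theta_1^{n-1}(\theta_2\pm\theta_3))=0$, so $\delta(\theta_1^{n-1}\theta_2)=0$.

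Finally, write a monomial whose three exponents have the same parity as $w\theta_d$. The other two terms of $w(\theta_1+\theta_2+\theta_3)\equiv2wx_4$ have exponents of mixed parity. Since $\delta(wx_4)=0$, we get $\delta(w\theta_d)=0$.
\end{proof}

\subsection{Three colors}

Now let $Q$ be the law of a stationary $2$-dependent $3$-coloring, so that $\any=x_1+x_2+x_3$. Let $\alpha=x_1+x_2$, $\beta=x_1+x_3$ and $\gamma=x_2+x_3$. Then
\begin{equation}\label{eq:anti3}
\alpha\beta+\beta\alpha=\alpha\gamma+\gamma\alpha=\beta\gamma+\gamma\beta=\any^2,\qquad\alpha+\beta+\gamma=2\any.
\end{equation}
We call $r_{m,n}=Q(\alpha^m\beta^n)$ the \emph{cluster numbers} of $Q$, and we let
$$F(s,t)=\sum_{m,n\ge0}r_{m,n}s^mt^n.$$

\begin{prop}\label{prop:det3}
The law $Q$ is determined by its cluster numbers.
\end{prop}

\begin{proof}
Suppose that two laws have the same cluster numbers and agree on words shorter than $n$, and let $\delta$ be their difference in degree $n$. It vanishes on all $u\any^2v$ and all $u\any$. By~\eqref{eq:anti3}, it is enough to evaluate $\delta$ on the monomials $\alpha^i\beta^j\gamma^l$. If $l>0$, we may replace the last $\gamma$ by $-\alpha-\beta$ and reorder, which decreases $l$. If $l=0$, the value is zero by hypothesis.
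\end{proof}

Let $\tilde F$ be the series $F$ of the reversed coloring, whose coefficients are $Q(\beta^n\alpha^m)$. Put
$$g(s)=F(s,0),\quad h(t)=F(0,t),\quad G(s)=1+2s+2s^2g(s),\quad H(t)=1+2t+2t^2h(t).$$
These four series are unchanged by reversal. Finally, let $E=1-stF$ and $\tilde E=1-st\tilde F$.

\begin{lem}\label{lem:ident}
We have $G(s)G(-s)=H(t)H(-t)=1$. There are power series $a,b,\tilde a,\tilde b$ in $s^2$ and $t^2$ such that
$$E=\sqrt{G(s)H(t)}\,\big(a+(s+t)b\big),\qquad\tilde E=\sqrt{G(s)H(t)}\,\big(\tilde a+(s+t)\tilde b\big),$$
and they satisfy $a\tilde a-(s^2+t^2)b\tilde b=1$ and $b\tilde a=a\tilde b$. Equivalently,
\begin{equation}\label{eq:unit}
(a+\rho b)(\tilde a-\rho\tilde b)=1\qquad\text{when }\rho^2=s^2+t^2.
\end{equation}
\end{lem}

\begin{proof}
Let $A_\pm=(1\mp s\alpha)^{-1}$ and $B_\pm=(1\mp t\beta)^{-1}$. From~\eqref{eq:anti3},
$$(2\any-\alpha)A_+=A_-(\beta+\gamma)+2sA_-\any^2A_+,\qquad(\alpha+\gamma)B_+=B_-(2\any-\beta)+2tB_-\any^2B_+.$$
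Applying $Q$, and using $s\alpha A_+=A_+-1$ and $t\beta B_-=1-B_-$, we obtain for all $u,v$
\begin{align}
s\,Q\big(A_-(\beta+\gamma)v\big)&=Q(v)-G(-s)Q(A_+v),\label{eq:left}\\
t\,Q\big(u(\alpha+\gamma)B_+\big)&=H(t)Q(uB_-)-Q(u).\label{eq:right}
\end{align}
Taking $v$ empty in~\eqref{eq:left} gives $G(-s)g(s)=2-(1+2s)g(-s)$, which is equivalent to $G(s)G(-s)=1$. The identity for $H$ follows by exchanging colors $2$ and $3$.

Next take $v=B_+$ and $u=A_-$, and eliminate $\gamma$ between~\eqref{eq:left} and~\eqref{eq:right}. The result is
$$tG(-s)F(s,t)+(s+t)F(-s,t)+sH(t)F(-s,-t)=2th(t)+2sg(-s).$$
In terms of $K=E/\sqrt{G(s)H(t)}$, this reads
$$tK(s,t)+sK(-s,-t)=(s+t)K(-s,t).$$
Write $K=k_0+sk_1+tk_2+stk_3$, where each $k_i$ is a series in $s^2$ and $t^2$. The equation becomes $k_1-k_2+(s+t)k_3=0$, so $k_3=0$ and $k_1=k_2$. This gives the expression for $E$, and the one for $\tilde E$ follows by reversal.

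For~\eqref{eq:unit}, we adapt the inversion formula for the determining function of two operators whose commutator has small rank (see~\cite{CP}). Consider the anticommuting matrices
$$S=\begin{pmatrix}s&0\\0&-s\end{pmatrix},\qquad T=\begin{pmatrix}0&t\\t&0\end{pmatrix}.$$
We have $(1-S\alpha)(1-T\beta)-(1-T\beta)(1-S\alpha)=ST\any^2$. Let
$$M=Q\big((1-S\alpha)^{-1}(1-T\beta)^{-1}\big),\qqu\tilde M=Q\big((1-T\beta)^{-1}(1-S\alpha)^{-1}\big).$$
The resolvent identity and $2$-dependence give $M-\tilde M=MST\tilde M$, so $(1+MST)(1-\tilde MST)=1$. The first factor is $E(S,-T)$, with powers of $S$ written on the left. The second is $\tilde E(-S,T)$, with powers of $T$ written on the left. Hence
$$\sqrt{G(S)}\,\big(a+(S-T)b\big)\sqrt{H(-T)}\cdot\sqrt{H(T)}\,\big(\tilde a-(S-T)\tilde b\big)\sqrt{G(-S)}=1,$$
and so $(a+(S-T)b)(\tilde a-(S-T)\tilde b)=1$. Since $S-T$ is not scalar and its square is $s^2+t^2$, this is~\eqref{eq:unit}.
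\end{proof}

\section{A bijection between colorings}\label{sec:bij}

We now show that the maps $\Phi$ and $P\mapsto P^*$ are inverse to each other.

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
Let $Z$ be a $2$-dependent $3$-coloring, and let $W=\Phi(Z)$. Let $\chi_i$ be the homomorphism from $(\ZZ/2\ZZ)^2$ to $\ZZ/2\ZZ$ with kernel $\{0,Z_i\}$. By~\eqref{eq:rule},
$$\chi_i(W_i)=\varepsilon_i,\qquad\chi_i(W_{i+1})=1-\varepsilon_i,$$
so $W$ is a coloring. Since $Z_{i-1}\ne Z_i$, the values of $\chi_{i-1}$ and $\chi_i$ determine a color. Thus, given $Z$, the word $W_1\dots W_n$ is uniform among the $2^{n+1}$ words $w$ with $\chi_i(w_i)\ne\chi_i(w_{i+1})$ for $1\le i<n$. In particular, its conditional law depends only on $Z_1,\dots,Z_{n-1}$.

The sequences $(W_i)_{i\le0}$ and $(W_i)_{i\ge2}$ use disjoint sets of bits, so they are independent given $Z$. Their conditional laws depend only on $(Z_i)_{i\le-1}$ and $(Z_i)_{i\ge2}$, respectively, and these are independent. Hence $W$ is $1$-dependent.

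Let $w$ be a word of length $n$ without the color $4$. We have $W_i=4$ exactly when $\varepsilon_{i-1}>\varepsilon_i$, so the event $W_1\dots W_n=w$ forces $\varepsilon_0\le\dots\le\varepsilon_n$. It follows that
$$P_W(w)-2P_W(wx_4)=\Pr(W_1\dots W_n=w,\ \varepsilon_n=0)=2^{-n-1}P_Z(w).$$
In other words, $P_W^*=P_Z$, and so $\Phi$ is injective. Given any $1$-dependent $4$-coloring with law $P$, Lemma~\ref{lem:star} lets us choose $Z$ with law $P^*$. Then $\Phi(Z)$ has law $P$ by Proposition~\ref{prop:det4}, so $\Phi$ is surjective.

Finally, $V(wx_4)=V(w)$ when $w$ does not contain $4$. Equation~\eqref{eq:HL} gives
$$P_X^*(w)=2V(w)\left(\frac1{n+1}-\frac1{n+2}\right)=P_Y(w),$$
and therefore $\Phi(Y)=X$.
\end{proof}

The proof shows that every stationary $1$-dependent $4$-coloring has the form
\begin{equation}\label{eq:formula}
P(w)=2^{-n-1}\Pr\big(Z_i\ne w_i+w_{i+1}\text{ for }1\le i<n\big)
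\end{equation}
on proper words of length $n\ge1$. In particular, it is invariant under the three double transpositions of the colors.

\begin{ex}
Take $Z=Y$. Equation~\eqref{eq:formula} gives $P_X(121)=\frac1{16}\Pr(Y_1\ne3,\,Y_2\ne3)=\frac1{48}$ and $P_X(123)=\frac1{16}\Pr(Y_1\ne3,\,Y_2\ne1)=\frac1{32}$. This agrees with~\eqref{eq:HL}, since $V(121)=2/3$ and $V(123)=1$.
\end{ex}

\begin{proof}[Proof of Corollary~\ref{cor:iota}]
Since $X$ is symmetric in the colors, we may record the colors $1$ and $4$ instead of $1$ and $2$. Write $X=\Phi(Y)$, and let $J_i$ be the indicator of $Y_i=1$. We have $X_i=4$ exactly when $\varepsilon_{i-1}\varepsilon_i=10$, and $X_i=1$ exactly in the following three cases:
$$\varepsilon_{i-1}\varepsilon_i=00,\ J_i=1;\qquad\varepsilon_{i-1}\varepsilon_i=11,\ J_{i-1}=1;\qquad\varepsilon_{i-1}\varepsilon_i=01,\ J_{i-1}=J_i=0.$$
By~\cite[Thm.~4]{HL}, the process $J$ has the law of the indicators of $U_{i-1}<U_i>U_{i+1}$, where the $U_i$ are i.i.d.\ uniform on $[0,1]$. With this representation, the above conditions depend only on the pairs $(U_j,\varepsilon_j)$ with $i-2\le j\le i+1$.
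\end{proof}

\section{Colorings with rare alternations}\label{sec:rigid}

Theorem~\ref{thm:rigid} will follow from the fact that a growth condition on two sequences of cluster numbers determines all of them.

\begin{prop}\label{prop:formula}
Suppose that a stationary $2$-dependent $3$-coloring satisfies $r_{n,0},r_{0,n}\le C^n/n!$ for all $n\ge1$. Then, with $\rho=\sqrt{s^2+t^2}$,
\begin{equation}\label{eq:F}
1-stF(s,t)=e^{s+t}\left(\cosh\rho-(s+t)\frac{\sinh\rho}{\rho}\right).
\end{equation}
\end{prop}

\begin{proof}
The function $G$ is entire of exponential type, and it has no zeros by Lemma~\ref{lem:ident}. Since $G=1+2s+\cdots$, Hadamard's factorization theorem gives $G=e^{2s}$. Similarly, $H=e^{2t}$.

We have $r_{m,n}\le r_{m,0}$, and $r_{m,n}\le Q(\alpha^m\any^2\beta^{n-2})=r_{m,0}r_{0,n-2}$ for $n\ge2$. Thus $F$ is entire of exponential type on $\CC^2$, and so is $\tilde F$. The same then holds for $a,b,\tilde a,\tilde b$, whose coefficients are among those of $e^{-s-t}E$ and $e^{-s-t}\tilde E$.

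Parametrize the cone $\rho^2=s^2+t^2$ by $(s,t,\rho)=(u^2-v^2,\,2uv,\,u^2+v^2)$. By~\eqref{eq:unit}, the entire function $a+\rho b$ of $(u,v)$ has no zeros. Write it as $e^\phi$, with $\phi(0,0)=0$. Since $\operatorname{Re}\phi\le C'(1+|u|^2+|v|^2)$, the Borel--Carath\'eodory inequality shows that $\phi$ is a polynomial of degree at most two.

The series $a$ and $b$ are even in $s$ and in $t$, so $\phi$ is invariant under $v\mapsto-v$ and under exchanging $u$ and $v$. Hence $\phi$ is a multiple of $u^2+v^2$. For $v=0$ we have $a+\rho b=e^{-s}E(s,0)=e^{-s}$, so $\phi=-\rho$. Using both signs of $\rho$, we get $a=\cosh\rho$ and $b=-\rho^{-1}\sinh\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Proposition~\ref{prop:formula}, a $2$-dependent $3$-coloring with rare alternations has the same cluster numbers as $Y$. It equals $Y$ by Proposition~\ref{prop:det3}. If a $1$-dependent $4$-coloring with law $P$ has rare alternations, then so does $P^*$, because $P^*(w)\le2^{|w|+1}P(w)$. Hence $P^*=P_Y=P_X^*$, and $P=P_X$ by Proposition~\ref{prop:det4}.
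\end{proof}

\section{Asymptotic growth and block factors}\label{sec:growth}

This section contains the proof of Theorem~\ref{thm:nofactor}. The \emph{growth rate} of a positive function $\psi(M)$ is $\lim_{M\to\infty}M^{-1}\log\psi(M)$. If~\eqref{eq:F} holds and $s,t>0$, then $F(Ms,Mt)$ has growth rate
\begin{equation}\label{eq:target}
s+t+\sqrt{s^2+t^2}.
\end{equation}
We will see that a block factor of $X$ can produce at most half of this square root.

\subsection{Counting proper orders}

By a \emph{segment} of a word we mean a string of consecutive letters, and by a \emph{run} a maximal alternating segment. A proper order of a word restricts to a proper order of each segment.

\begin{lem}\label{lem:bounded}
For each $L\ge2$ there is $c>0$ with the following property. If $w$ is a proper word of length $n>L$ with distinct end letters and no run longer than $L$, then $V(w)\ge c^n$.
\end{lem}

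\begin{proof}
Let $V'(w)$ be the probability that a random order is proper, given that the two end letters arrive first. Then $V(w)\ge V'(w)/n^2$.

We claim that $V'(w)>0$ for every proper word with distinct end letters and at least three colors. This is clear for length $3$. For longer words, it suffices to delete an interior letter while preserving these properties. Choose a segment $abc$ with three colors and try deleting $b$. If only two colors remain, the resulting word is alternating, and its length is even and at least $4$. In that case we may instead delete an interior neighbor of $b$.

Now let $n\ge6(L+2)$. Among the middle $L+1$ letters of $w$, one differs from both end letters. It splits $w$ into two words $w',w''$ that share this letter, each of length at least $n/3$. Requiring it to arrive third gives $V'(w)\ge V'(w')V'(w'')/n$. It follows by induction that $V'(w)\ge9nc_0^{n-1}$, provided that $c_0>0$ is small enough for the finitely many initial cases.
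\end{proof}

Next we consider words with boundedly many runs. Fix a proper word $w$, and mark some of its runs $R_1,\dots,R_r$, listed from left to right, each of length at least $5$. For $\mathbf n=(n_1,\dots,n_r)$, let $w(\mathbf n)$ be obtained by lengthening each $R_j$ by $2n_j$ letters. The junction between $R_j$ and $R_{j+1}$ is \emph{tight} if these runs have a color in common and no letter lies strictly between them. Otherwise it is \emph{loose}. For $y_1,\dots,y_r>0$, define
$$\ell(\mathbf y)=y_1+y_r+\sum_{j\text{ loose}}(y_j+y_{j+1})+\sum_{j\text{ tight}}\sqrt{y_j^2+y_{j+1}^2}.$$

\begin{lem}\label{lem:growth}
Let each $n_j$ range over an infinite arithmetic progression of nonnegative integers. Then
$$\sum_{\mathbf n}V(w(\mathbf n))\prod_{j=1}^r(My_j)^{2n_j}$$
has growth rate $\ell(\mathbf y)$. This remains true if each term is multiplied by a factor between $N^{-C}$ and $N^C$, where $N=|w(\mathbf n)|$ and $C$ is fixed.
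\end{lem}

\begin{proof}
For a loose or tight junction $j$, let respectively
$$J_j(i,i')=\frac1{(2i)!\,(2i')!}\qquad\text{or}\qquad J_j(i,i')=\frac1{(2i+2i')!}\binom{i+i'}{i}.$$
Both functions decrease in each argument. Define
\begin{equation}\label{eq:c}
c(\mathbf n)=\sum_{i_j+i'_j=n_j}\frac1{(2i_1)!\,(2i'_r)!}\prod_{j=1}^{r-1}J_j(i'_j,i_{j+1}).
\end{equation}
The series $\sum c(\mathbf n)\prod y_j^{2n_j}$, summed over all $\mathbf n$, equals
$$\cosh y_1\cosh y_r\prod_{j\text{ loose}}\cosh y_j\cosh y_{j+1}\prod_{j\text{ tight}}\cosh\sqrt{y_j^2+y_{j+1}^2},$$
which has the stated growth rate at $M\mathbf y$. Polynomial factors in $N$ do not affect this rate, since $N^C=O((1+\epsilon)^N)$ for every $\epsilon>0$. Neither does the restriction to progressions, since increasing some $n_j$ by one divides $c(\mathbf n)$ by at most a polynomial in $N$. It remains to show that $V(w(\mathbf n))$ and $c(\mathbf n)$ agree up to polynomial factors. Following~\cite{DE}, we do this by removing and adding order relations.

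\medskip
\noindent{\sl Upper bound:} Two marked runs share at most one letter, which we assign to the left run. In an alternating segment, the last letter to arrive must be an end letter. Hence the letters of each marked run arrive outward from the one that arrives first. There are polynomially many choices for these first letters. Fix them, and suppose that $a_j$ letters of the $j$th run lie to the left of its first letter, and $b_j$ lie to the right.

We keep only the constraints within the following disjoint groups: the initial $a_1$ letters, the final $b_r$ letters, and the $b_j+a_{j+1}$ letters at each junction. These constraints are independent events. The first two have probabilities at most $1/a_1!$ and $1/b_r!$, and a loose junction contributes at most $1/(b_j!\,a_{j+1}!)$.

At a tight junction the group is a segment, and its letters arrive from both ends toward the junction. Their order is encoded by a lattice path to $(b_j,a_{j+1})$. Once both sides have started, the two innermost letters cannot both have the common color. Thus, off the axes, the path avoids a coset of $(2\ZZ)^2$. After leaving the axes, it consists of double steps, except possibly for one initial and one final single step. So the probability is at most $(N+1)J_j(\lfloor b_j/2\rfloor,\lfloor a_{j+1}/2\rfloor)$.

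Since $\lfloor a_j/2\rfloor+\lfloor b_j/2\rfloor\ge n_j$, the product of these bounds is at most a polynomial times a term of~\eqref{eq:c}.

\medskip
\noindent{\sl Lower bound:} Fix the largest of the polynomially many terms of~\eqref{eq:c}. We first build $w$ from left to right. Then we insert letters one at a time, lengthening $R_j$ by $2i_j$ letters at its left end and by $2i'_j$ letters at its right end.

At a loose junction, the letter just beyond each run has a color not used in that run. The two runs can therefore be lengthened in any interleaving. The same reason allows the insertions at the left end of $R_1$ and at the right end of $R_r$.

At a tight junction, let the colors of the runs be $\{a,c\}$ and $\{b,c\}$. The junction reads $ab$ or $acb$, and two insertions lengthen whichever run we choose:
$$ab\to acb\to acab\text{ or }abcb,\qquad acb\to acab\to acacb,\qquad acb\to abcb\to acbcb.$$
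These double steps can be made in $\binom{i'_j+i_{j+1}}{i'_j}$ orders.

Insertions at different junctions and at the two outer ends can be interleaved freely. Different choices give different proper orders of $w(\mathbf n)$. Their number is $(N-|w|)!$ times the chosen term, and dividing by $N!$ gives the bound.
\end{proof}

\subsection{Cluster numbers of block factors}

Suppose, for contradiction, that $Z_i=f(\xi_i,\dots,\xi_{i+k})$ is a $2$-dependent $3$-coloring, where $\xi_i=(X_i,\eta_i)$. We may assume that $k\ge5$ and that all values of $\eta_i$ have positive probability. We use the notation of Section~\ref{sec:cluster} for $Q=P_Z$.

Form a directed graph whose vertices are the possible values of $k$ consecutive $\xi_i$, and whose edges are the possible values of $k+1$ consecutive $\xi_i$. Each edge goes from its prefix to its suffix and is labeled by the value of $f$. Its \emph{weight} is the probability of the value of $\eta$ in its first position. For a vertex $v$, let $\pi(v)$ be the product of the probabilities of its $k$ values of $\eta$. A walk with $n$ edges spells a proper word of length $n+k$ in the colors of $X$, which we call its \emph{color word}. Then
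\begin{equation}\label{eq:walks}
Q(w)=\sum_{\text{walks labeled }w}(\text{product of weights})\cdot\pi(\text{last vertex})\cdot P_X(\text{color word}).
\end{equation}

The next lemma uses a representation of finitely dependent processes by operators, an idea found in the work of de Valk~\cite{dV} and of Schramm (see~\cite{HL}). We need the analytic Fredholm theorem~\cite[Ch.~XI]{GGK} in the following form. If $L$ is a bounded operator on a complex Banach space, and the distance $d_n$ from $L^n$ to the finite rank operators satisfies $d_n^{1/n}\to0$, then $(1-sL)^{-1}$ is meromorphic on $\CC$.

\begin{lem}\label{lem:entire}
The series $g$ and $h$ are entire.
\end{lem}

\begin{proof}
For each proper word $u$ in four colors, define a bounded function on words by $\varphi_u(v)=P_X(vu)/P_X(u)$. Let $\mathcal B$ be the Banach space of sums $\sum c_u\varphi_u$, normed by the infimum of $\sum|c_u|$ over all representations. Let $x_a$ act on $\mathcal B$ by $(x_a\varphi)(v)=\varphi(vx_a)$. These operators have square zero, and $\any$ has rank one, since $\any\varphi_u=P_X$.

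A word $w$ acts with norm at most $\sup_uP_X(wu)/P_X(u)$. By $1$-dependence, this is at most the probability of $w$ with its last letter removed. Hence $\|\theta_d^n\|\le2/n!$, and $\|\theta_1^i\theta_2^j\theta_3^l\|\le8\cdot3^n/n!$ when $i+j+l=n$. The relations~\eqref{eq:theta} and~\eqref{eq:anti4} hold modulo finite rank operators. Thus, if $L$ is a finite matrix whose entries are linear combinations of the $x_a$, then $d_n\le C^n/n!$, and $(1-sL)^{-1}$ is meromorphic.

By~\eqref{eq:walks}, there are two such matrices $L_1,L_2$, a vector $\mu$ and a bounded functional $\omega$ for which
$$F(s,t)=\omega\big((1-sL_1)^{-1}(1-tL_2)^{-1}\mu\big).$$
The series $\tilde F$ is obtained by reversing the two factors. In particular, $G$ and $H$ are meromorphic on $\CC$.

Suppose that $G$ has a pole at $s_0$, so that $s_0\ne0$. Let $A,B,\tilde A,\tilde B$ be the series $a,b,\tilde a,\tilde b$ multiplied by $\sqrt{G(s)H(t)}$. Lemma~\ref{lem:ident} gives
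$$A+(s+t)B=E(s,t),\qquad A+(t-s)B=G(s)E(-s,t),$$
and similarly for $\tilde A,\tilde B$. So these four functions have Laurent expansions in $s-s_0$ with finitely many negative powers. The coefficients are meromorphic in $t\in\CC$, and the expansions converge for $t$ near $0$.

Near $(s_0,0)$, take the branch $\rho=s\sqrt{1+t^2/s^2}$. By analytic continuation of Lemma~\ref{lem:ident},
$$(A+\rho B)(\tilde A-\rho\tilde B)=G(s)H(t).$$
The right-hand side is a power of $s-s_0$ times a nonvanishing holomorphic function. By unique factorization of holomorphic germs, the same is true of $A+\rho B$. This function equals $1$ when $t=0$, so it is holomorphic at $(s_0,0)$.

However, $A-\rho B=G(s)$ when $t=0$. Therefore $A$ and $B$ have poles of the same positive order along $s=s_0$, and their leading coefficients satisfy $A_0(t)=-\rho(s_0,t)B_0(t)$ near $t=0$. Then $s_0^2+t^2=(A_0/B_0)^2$ is the square of a meromorphic function on $\CC$. This is impossible, because it has simple zeros. Hence $g$ is entire, and so is $h$ by symmetry.
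\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nofactor}]
Let $D$ be the subgraph of edges labeled $1$ or $2$, and let $D'$ be the subgraph of edges labeled $1$ or $3$. Every closed walk in $D$ has an alternating color word. Otherwise, repeating it would give color words with runs of bounded length. By Lemma~\ref{lem:bounded} and Equation~\eqref{eq:walks}, we would then have $r_{n,0}\ge c^n$ for some $c>0$ and infinitely many $n$, contradicting Lemma~\ref{lem:entire}. The same applies to $D'$.

By a \emph{component} we mean a strongly connected component of $D$ or $D'$ that contains an edge. We have shown that each component uses only two colors of $X$. The edges of a component entering a given vertex differ only in their first value of $\eta$, so their total weight is at most $1$. Thus the Perron eigenvalue of its weighted adjacency matrix lies in $(0,1]$.

The series $F(s,t)$ is a sum over walks in $D$ followed by walks in $D'$, where $s$ and $t$ mark the edges of the two parts. The \emph{type} of such a pair records the endpoints of the two parts, and the sequence of edges in each part that lie outside the components. There are finitely many types.

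A walk of a given type consists of these edges and of visits to components $C_1,\dots,C_m$, each with a prescribed first and last vertex. Let $\lambda_i$ be the Perron eigenvalue of $C_i$. Let $z_i=s$ if the visit belongs to the first part, and $z_i=t$ otherwise. By the Perron--Frobenius theorem, the total weight of the possible $i$th visits of length $n$ is $O(\lambda_i^n)$. It is at least a constant times $\lambda_i^n$ along an infinite arithmetic progression.

The parity of the length of each visit is determined by its endpoints. Each visit spells an alternating segment with at least $k$ letters, and making the visit two steps longer lengthens the run containing that segment by two letters. So the color words of a given type have the form $w(\mathbf n)$, where the marked runs are those containing a visit. Let $y_j$ be the maximum of $\lambda_iz_i$ over the visits in the $j$th marked run. We claim that the contribution of this type to $F(Ms,Mt)$ has growth rate
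\begin{equation}\label{eq:half}
\tfrac12\,\ell(\mathbf y).
\end{equation}
This follows from Lemma~\ref{lem:growth}, the factor $1/2$ coming from the factor $2^{-n}$ in~\eqref{eq:HL}. For the upper bound, note that there are polynomially many ways to divide each run among its visits. For the lower bound, let one maximizing visit in each run vary, and fix the others. A type with no visits has growth rate $0$.

The growth rate of $F(Ms,Mt)$ is the maximum of these finitely many rates. In particular it is finite, so $r_{n,0},r_{0,n}\le C^n/n!$ for some $C$. By Proposition~\ref{prop:formula}, it equals~\eqref{eq:target}.

Set $t=1$, and let $s>0$ range over an open interval containing no ratio of two Perron eigenvalues. For each type, at most one run contains visits from both parts. On our interval, an initial sequence of the $y_j$ therefore consists of fixed multiples of $s$, and the others are constants. At most one junction involves both kinds. Hence~\eqref{eq:half} is an affine function of $s$ plus $\kappa\sqrt{\lambda^2s^2+\lambda'^2}$, where $\kappa\in\{0,1/2\}$ and $0<\lambda,\lambda'\le1$.

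One of these finitely many functions agrees with $s+1+\sqrt{s^2+1}$ on a set with a limit point. By analyticity,
$$\sqrt{s^2+1}-\kappa\sqrt{\lambda^2s^2+\lambda'^2}$$
is then affine on the real line. Being even, it is constant. But it is unbounded, since $\kappa\lambda\le1/2$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:neither}]
Theorem~\ref{thm:nofactor} shows that $Y$ is not a block factor of $X$. The variables $X_{2i}$ are independent and uniform on four colors, so the entropy rate of $X$ is at least $\log2$. The entropy rate of $Y$ is at most the conditional entropy of $Y_3$ given $Y_1,Y_2$. This is less than $\log2$, because $Y_3$ then takes two values, with probabilities $2/5$ and $3/5$. A factor map cannot increase entropy, so $X$ is not a block factor of $Y$.
\end{proof}

The bounded range is essential. Smorodinsky~\cite{Sm} proved that finite-valued stationary finitely dependent processes of equal entropy are finitarily isomorphic. Pairing $Y$ with a suitable i.i.d.\ process, it follows that $Y$ is a finitary factor of $X$. We do not know whether Theorem~\ref{thm:nofactor} holds when $\eta$ takes infinitely many values.

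\section{Hard-core processes}\label{sec:hardcore}

For a stationary hard-core process and a finite set $S\subset\ZZ$, let $c(S)$ be the probability of having ones at all sites of $S$. By inclusion-exclusion, these numbers determine the law. The process is $2$-dependent if and only if $c(S\cup T)=c(S)c(T)$ whenever $\min T-\max S\ge3$. As for the refined cluster numbers of~\cite{DE}, only the values on clusters remain to be chosen, and here the clusters are the translates of $\{1,3,\dots,2n-1\}$. We will take these values to be $p\,2^{1-n}$.

\begin{proof}[Proof of Theorem~\ref{thm:hardcore}]
{\sl Upper bound:} Let $p>0$ be the density, and let $c_2=c(\{1,3\})$. Inclusion-exclusion gives
$$\Pr(100001)=p^2-2pc_2,\qquad\Pr(0000)=1-4p+2c_2+p^2.$$
The first equation implies $2c_2\le p$. The second then gives $1-3p+p^2\ge0$, so $p\le(3-\sqrt5)/2$.

\medskip
\noindent{\sl Lower bound:} Let $p=1/\sqrt8$ and $q=1/2-p$, so that $q^2=q-1/8$. Define
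$$d(z)=1-z+\tfrac12z^2-qz^3,\qquad f(z)=1-\frac{1-z}{d(z)}.$$
Multiplying out verifies the identities
$$f(z)=\tfrac12z^2+pz^3+\left(p-\tfrac14\right)\left(z^4+\frac{qz^7}{d(z)}\right),\qquad\frac1{d(z)}=\frac{1+z+\frac12z^2+qz^3+2q^2z^4}{1-2q^2z^5-2q^3z^7}.$$
They show that $f$ has nonnegative coefficients and radius of convergence greater than $1$. Also, $f(1)=1$ and $f'(1)=1/d(1)=1/p$. Hence there is a stationary renewal process of density $p$ in which the distance between consecutive ones has probability generating function $f$. It is hard-core, because $f$ has no linear term. Its renewal sequence is given by
$$\sum_{n\ge0}u_nz^n=\frac1{1-f(z)}=1+\tfrac12z^2+p\,(z^3+z^4+\cdots).$$
For $S=\{i_1<\dots<i_m\}$ we have $c(S)=p\prod_ju_{i_{j+1}-i_j}$. Since $u_n=p$ for $n\ge3$, this factors across every gap of length at least $3$, so the process is $2$-dependent.
\end{proof}

\end{document}
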